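\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title[Hermite polynomials in superspace and a sum of squares]
{A sum of squares proof of the orthogonality of Hermite polynomials in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, a short proof is given of a theorem of Coulembier, De Bie and Sommen: if $m>2n$, the spherical Hermite functions on $\mR^{m|2n}$ are orthogonal for an explicit positive definite inner product which makes the super Laplace operator and the squared radius symmetric. Each super spherical harmonic is written as the harmonic projection of a polynomial that is harmonic in the commuting variables alone. In this parametrization the inner product is a sum of squares. No decomposition under $O(m)\times Sp(2n)$ and no summation identity is needed. Finally, the associated Mehler formula is derived and its convergence is discussed.
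\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the inner product that Coulembier, De Bie and Sommen \cite{CDS} attached to the Hermite polynomials in superspace of \cite{DS2}, and above all the reason why it is positive definite.

The model is the oscillator $\frac12(r^2-\nabla_b^2)$ on $\mR^m$, with eigenfunctions
\[
L_j^{\frac m2+k-1}(r^2)\,H_k\,e^{-r^2/2},
\]
where $L_j^\alpha$ is a Laguerre polynomial and $H_k$ a spherical harmonic of degree $k$. The $L_2$ product of two such functions splits into a Laguerre integral and an integral over the sphere, and both factors are evidently positive definite.

When $2n$ anti-commuting variables are added, the eigenfunctions keep their form, with $r^2$ replaced by the squared super radius $R^2$ and $m$ by $M=m-2n$. But the Berezin integral is not positive, and repairing it with a Hodge star destroys the orthogonality (see \cite[Example 5.3]{CDS}). For $M>0$, a linear map $T$ was found in \cite{CDS} for which
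\[
\langle\psi|\chi\rangle_2=\int_{\mR^{m|2n}}\psi\,\ol{T\chi}
\]
has three properties:
\begin{itemize}
\item \textbf{P1:} it is a positive definite inner product, and the spherical Hermite functions are orthogonal with explicit norms;
\item \textbf{P2:} $R^2$ and the super Laplace operator $\nabla^2$ are symmetric;
\item \textbf{P3:} it leads to an $O(m)\times Sp(2n)$ invariant Mehler formula.
\end{itemize}
The condition $M>0$ is necessary for \textbf{P2} (see \cite[Theorem 5.17]{CDS}).

The hard point is positivity on the spherical harmonics. In \cite{CDS} these are split into pieces under $SO(m)\times Sp(2n)$, using the decomposition and orthogonality theorems of \cite{DES}. The sign on each piece is then read off from a closed formula for the norm, which rests on an integration formula from \cite{CDS1} and on two binomial identities (see \cite[Lemmas 5.6--5.9]{CDS}). The sequel \cite{CD} quotes the theorem and these lemmas, and we know of no other proof.

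Our proof replaces all of this by one cancellation of signs. The harmonic projection has the form $\Pi=\sum_j(-1)^jc_jR^{2j}\nabla^{2j}$ with $c_j>0$. Split $\nabla^2=\nabla_b^2+\nabla_f^2$ into its bosonic and fermionic parts. For the Fischer product, in which the monomials are orthogonal, the adjoint of $R^2$ is $\frac14(\nabla_b^2-\nabla_f^2)$. On the kernel of $\nabla_b^2$ this minus sign cancels the one in $\Pi$:
\[
(\Pi P,P)=\sum_j4^{-j}c_j\,\|\nabla_f^{2j}P\|^2\qquad\text{if }\nabla_b^2P=0 .
\]
This identity shows that every spherical harmonic is $\Pi P$ for exactly one such $P$. Integration by parts shows that the left-hand side is, up to a positive constant, the squared norm of $\Pi P$ in the sense of \cite{CDS}. Properties \textbf{P1} and \textbf{P2} follow in theorem \ref{main}, for the same map $T$ and all $M>0$. The only results used without proof are the one-variable formulae in the appendix.

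The tools are not new. The projection $\Pi$ is the extremal projector of $\mathfrak{sl}_2$ and appears in superspace in \cite{DES}. For $n=0$ the link between the Fischer product and integration is classical (see \cite[Chapter 1]{DX}), and related super Fock products are studied in \cite{Cl}. The idea of parametrizing the singular vectors of a tensor product through one factor, and of computing their contravariant form with the extremal projector, is developed by Mudrov \cite{M1,M2}; see also \cite{KO}. Lemma \ref{key} is an $\mathfrak{sl}_2$ instance of that idea. Signs of such forms for $\mathfrak{sl}_2$ and $U_q(\mathfrak{sl}_2)$ are found by other means in \cite{KL}. What we add is that this parametrization turns $T$ into a substitution and $\langle\cdot|\cdot\rangle_2$ into a sum of squares.

In section \ref{prelim} we fix the notation and prove the standard facts that we need. Section \ref{super} contains the proof of the main theorem, followed by the Mehler formula. In section \ref{concl} the two proofs are compared.

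\section{Harmonic analysis in superspace}
\label{prelim}

\subsection{The harmonic projection}

Let $\Lambda_{2n}$ be the complex Grassmann algebra on $\xi_1,\dots,\xi_{2n}$, let $\cP=\mC[x_1,\dots,x_m]\otimes\Lambda_{2n}$, and let $\cP_k$ be its part of degree $k$. Throughout, $M=m-2n>0$. Derivatives act from the left, a bar conjugates coefficients, and $(a)_j=a(a+1)\cdots(a+j-1)$. Put
\begin{align*}
r^2&=\sum_{i=1}^mx_i^2,&\theta^2&=-\sum_{j=1}^n\xi_{2j-1}\xi_{2j},&R^2&=r^2+\theta^2,\\
\nabla_b^2&=\sum_{i=1}^m\partial_{x_i}^2,&\nabla_f^2&=-4\sum_{j=1}^n\partial_{\xi_{2j-1}}\partial_{\xi_{2j}},&\nabla^2&=\nabla_b^2+\nabla_f^2 .
\end{align*}
The Euler operator $\mE$ acts on $\cP_k$ as $k$, and $\cH_k=\cP_k\cap\ker\nabla^2$ is the space of spherical harmonics of degree $k$.

The relation $[\nabla^2,R^2]=4\mE+2M$ is the sum of its cases $(m,n)=(1,0)$ and $(0,1)$, which are immediate. By induction on $j$ it gives
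\begin{equation}
\label{comm}
\nabla^2(R^{2j}P)=R^{2j}\nabla^2P+4j\left(d+\tfrac M2+j-1\right)R^{2j-2}P,\qquad P\in\cP_d,
\end{equation}
and summing the exponential series gives
\begin{equation}
\label{gauge}
e^{tR^2}\,\nabla^2\,e^{-tR^2}=\nabla^2-t(4\mE+2M)+4t^2R^2 .
\end{equation}

For $P\in\cP_k$ we define
\[
\Pi P=\sum_{0\le j\le k/2}(-1)^jc_{j,k}\,R^{2j}\nabla^{2j}P,\qquad
c_{j,k}=\frac1{4^j\,j!\,(k+\frac M2-j-1)_j}.
\]
All $c_{j,k}$ are positive, because $M>0$ and $k-j-1\ge0$ for $1\le j\le k/2$.

\begin{lemma}
\label{proj}
Multiplication by $R^2$ is injective, $\cP_k=\cH_k\oplus R^2\cP_{k-2}$, and $\Pi$ is the projection onto the first summand. Consequently $\cP=\bigoplus_{j,k}R^{2j}\cH_k$.
\end{lemma}

\begin{proof}
Since $4j(k+\frac M2-j-1)c_{j,k}=c_{j-1,k}$, formula \eqref{comm} makes $\nabla^2\Pi P$ telescope to zero. Also $P-\Pi P\in R^2\cP_{k-2}$, so by induction the spaces $R^{2j}\cH_l$ span $\cP$. On $R^{2j}\cH_l$ the operator $\nabla^2R^2$ is the positive scalar $4(j+1)(l+\frac M2+j)$. It is therefore surjective on $\cP_{k-2}$, and hence injective. Thus $R^2$ is injective and $\cH_k\cap R^2\cP_{k-2}=0$.
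\end{proof}

\subsection{The Fischer product and integration}

The Fischer product $(\cdot,\cdot)$ is the positive definite inner product on $\cP$, linear in the first argument, for which the monomials $x^\alpha\xi_{j_1}\cdots\xi_{j_s}$ with $j_1<\dots<j_s$ are orthogonal with squared norm $2^{-|\alpha|}\alpha!$. Let $X_a$ run over all $m+2n$ variables. Put $D_a=\frac12\partial_{x_i}$ if $X_a=x_i$, and $D_a=\partial_{\xi_j}$ if $X_a=\xi_j$. On monomials one sees that $(X_aP,Q)=(P,D_aQ)$. Taking adjoints reverses products, so
\begin{equation}
\label{adj}
(r^2P,Q)=\tfrac14(P,\nabla_b^2Q),\qquad(\theta^2P,Q)=-\tfrac14(P,\nabla_f^2Q).
\end{equation}

As in \cite{CDS}, $P\mapsto\wt P$ is the linear bijection of $\cP$ determined by
\[
\wt{x_i}=x_i,\qquad\wt{\xi_{2j-1}}=\xi_{2j},\qquad\wt{\xi_{2j}}=-\xi_{2j-1},\qquad\wt{PQ}=\wt Q\,\wt P .
\]
It preserves degrees, commutes with $\nabla_b^2$ and sends $\theta^2$ to $-\theta^2$.

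The integral over superspace and the Gaussian mean of a polynomial are
\[
\int_{\mR^{m|2n}}=\pi^{-n}\int_{\mR^m}dx\;\partial_{\xi_{2n}}\cdots\partial_{\xi_1},\qquad
I(P)=\pi^{-M/2}\int_{\mR^{m|2n}}P\,e^{-R^2}.
\]
We have $I(1)=1$, and $I$ vanishes on polynomials that are odd in $\xi$.

\begin{lemma}
\label{parts}
For $P\in\cP_d$ one has
\[
\text{(i) }I(P\wt{X_a})=I(D_aP),\quad
\text{(ii) }I(R^2P)=\tfrac{d+M}2I(P),\quad
\text{(iii) }I(\nabla^2P)=2d\,I(P).
\]
\end{lemma}

\begin{proof}
Any derivative of an element of $\cP e^{-R^2}$ has integral zero. We have $D_a(e^{-R^2}P)=e^{-R^2}(D_aP\mp\wt{X_a}P)$, with the upper sign for bosonic $X_a$. For fermionic $X_a$ only the odd part of $P$ contributes, and it anti-commutes with $\wt{X_a}$. This gives (i). For (ii), apply $\mE+M=\sum_i\partial_{x_i}x_i-\sum_j\partial_{\xi_j}\xi_j$ to $Pe^{-R^2}$ and integrate. For (iii), integrate $\nabla^2(Pe^{-R^2})$ and use \eqref{gauge} and (ii).
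\end{proof}

To state the results in the normalization of \cite{CDS}, we abbreviate
\[
\int_{SS}P=\frac{2\pi^{M/2}}{\Gamma(\frac{d+M}2)}\,I(P),\qquad P\in\cP_d .
\]
By (iii), $I(P)$ equals $\nabla^{2s}P/(4^ss!)$ for $d=2s$ and vanishes for odd $d$. So this is the Pizzetti integral over the supersphere of \cite{DS1}.

\begin{lemma}
\label{hecke}
If $H\in\cH_k$ and $Q\in\cP_l$ with $l\le k$, then $I\big(H\,\ol{\wt Q}\big)=(H,Q)$. In particular $I(H\cP_l)=0$ for $l<k$.
\end{lemma}

\begin{proof}
We use induction on $l$, for all $k\ge l$ at once. The case $l=0$ follows from $I(1)=1$ and lemma \ref{parts}(iii). For $l>0$ we may assume that $Q=X_aS$ with $S$ a monomial, and that $H$ is even or odd in $\xi$. By lemma \ref{parts}(i),
\[
I(H\wt Q)=I(H\wt S\,\wt{X_a})=I\big((D_aH)\wt S\big)\pm I\big(H\,D_a\wt S\big).
\]
The induction hypothesis applies to both terms. The second is zero, since $D_a\wt S\in\cP_{l-2}$. The first is $(D_aH,S)=(H,Q)$, since $D_aH\in\cH_{k-1}$.
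\end{proof}

\begin{corollary}
\label{cor}
One has $I(\cH_k\cH_l)=0$ for $k\ne l$, and
\[
I\big(H\,\ol{\Pi\wt Q}\big)=(H,Q),\qquad H\in\cH_k,\quad Q\in\cP_k .
\]
\end{corollary}

\begin{proof}
For the first claim apply lemma \ref{hecke} with the factor of higher degree in front; even and odd parts commute up to sign. For the second, note that $\Pi\wt Q-\wt Q\in R^2\cP_{k-2}$, and that $I(R^2H\cP_{k-2})=0$ by lemmas \ref{parts}(ii) and \ref{hecke}.
\end{proof}

\section{Hermite polynomials with $O(m)\times Sp(2n)$ symmetry}
\label{super}

\subsection{The inner product on spherical harmonics}

Let
\[
\cB_k=\cP_k\cap\ker\nabla_b^2 .
\]
Unlike $\cH_k$, this space is always stable under $P\mapsto\wt P$. The next lemma is the main step.

\begin{lemma}
\label{key}
For $P,Q\in\cB_k$ one has
\begin{equation}
\label{sos}
(\Pi P,Q)=\sum_{0\le j\le k/2}4^{-j}c_{j,k}\,\big(\nabla_f^{2j}P,\nabla_f^{2j}Q\big).
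\end{equation}
This form is positive definite, and $\Pi:\cB_k\to\cH_k$ is bijective.
\end{lemma}

\begin{proof}
The operator $\nabla_b^2$ commutes with $\nabla_f^2$ and kills $P$ and $Q$. So \eqref{adj} gives
\[
(R^{2j}\nabla^{2j}P,Q)=4^{-j}\big((\nabla_b^2+\nabla_f^2)^jP,(\nabla_b^2-\nabla_f^2)^jQ\big)
=(-4)^{-j}\big(\nabla_f^{2j}P,\nabla_f^{2j}Q\big),
\]
which proves \eqref{sos}. Hence $(\Pi P,P)\ge(P,P)$, and $\Pi$ is injective on $\cB_k$. It is onto because $\dim\cB_k\ge\dim\cP_k-\dim\cP_{k-2}=\dim\cH_k$.
\end{proof}

Lemmas \ref{proj} and \ref{key} justify the following definition.

\begin{definition}
\label{defT}
The linear map $T:\cP\to\cP$ is given by
\[
T(R^{2j}\,\Pi P)=R^{2j}\,\Pi\wt P,\qquad P\in\cB_k .
\]
On $\cP e^{-R^2/2}$ it acts on the polynomial factor.
\end{definition}

We check that this is the map of \cite{CDS}. Write $\cH_p^b$ and $\cH_q^f$ for the harmonics of degree $p$ in $x$ alone and of degree $q$ in $\xi$ alone.

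\begin{lemma}
\label{same}
Let $H^b\in\cH_p^b$ and $H^f\in\cH_q^f$, and let $g$ be a homogeneous polynomial of degree $i$ in two variables. If $H=g(r^2,\theta^2)H^bH^f$ is harmonic, then
\begin{equation}
\label{oldT}
T(R^{2j}H)=(-1)^iR^{2j}g(r^2,\theta^2)H^b\wt{H^f}.
\end{equation}
\end{lemma}

\begin{proof}
The algebra automorphism $X_a\mapsto\wt{X_a}$ fixes $r^2$ and $\theta^2$ and commutes with $\nabla^2$. It maps $H$ to $\pm H'$, where $H'=g(r^2,\theta^2)H^b\wt{H^f}$, so $H'$ is harmonic too. Put $P=g(-1,1)\theta^{2i}H^bH^f\in\cB_{2i+p+q}$. Modulo $R^2$ we have $r^2\equiv-\theta^2$, hence $H\equiv P$ and $(-1)^iH'\equiv\wt P$. Lemma \ref{proj} now gives $H=\Pi P$ and $(-1)^iH'=\Pi\wt P$.
\end{proof}

In \cite{CDS}, $T$ is defined by prescribing \eqref{oldT} on a spanning family of such products, with $g$ the polynomials called $f_{i,p,q}$ there. The two maps are therefore equal.

\begin{theorem}
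\label{sphere}
The form $\int_{SS}H\,\ol{TH'}$ is a positive definite inner product on $\cH_k$. If $H=\Pi P$ and $H'=\Pi Q$ with $P,Q\in\cB_k$, then
\[
\int_{SS}H\,\ol{TH'}=\frac{2\pi^{M/2}}{\Gamma(k+\frac M2)}\sum_{0\le j\le k/2}4^{-j}c_{j,k}\,\big(\nabla_f^{2j}P,\nabla_f^{2j}Q\big).
\]
\end{theorem}

\begin{proof}
By corollary \ref{cor}, $I(H\,\ol{TH'})=I\big(H\,\ol{\Pi\wt Q}\big)=(\Pi P,Q)$. Now apply lemma \ref{key}.
\end{proof}

\subsection{Orthogonality of the spherical Hermite functions}

Let $\{H_k^{(l)}\}$ be any orthonormal basis of $\cH_k$ for the inner product of theorem \ref{sphere}. The spherical Hermite functions (see \cite{DS2,CDS}) are
\[
\varphi_{j,k,l}=4^jj!\,L_j^{\frac M2+k-1}(R^2)\,H_k^{(l)}\,e^{-R^2/2}.
\]
They form a basis of $\cP e^{-R^2/2}$ by lemma \ref{proj}. A real matrix $A\in O(m)\times Sp(2n)$ acts by $(A\psi)(\bx)=\psi(A^T\bx)$, where $\bx=(x,\xi)$. We can now prove the main theorem, which comprises Theorems 5.11, 5.12, 5.15 and Lemmas 5.13, 5.14 of \cite{CDS}.

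\begin{theorem}[Coulembier, De Bie and Sommen]
\label{main}
For $M>0$, the form $\langle\psi|\chi\rangle_2=\int_{\mR^{m|2n}}\psi\,\ol{T\chi}$ is a positive definite inner product on $\cP e^{-R^2/2}$, and
\begin{equation}
\label{norms}
\langle\varphi_{j,k,l}|\varphi_{j',k',l'}\rangle_2=\tfrac12\,4^{2j}j!\,\Gamma\left(j+k+\tfrac M2\right)\delta_{jj'}\delta_{kk'}\delta_{ll'} .
\end{equation}
The operators $R^2$ and $\nabla^2$ are symmetric, $2\mE+M$ is skew-symmetric, and the adjoint of $A\in O(m)\times Sp(2n)$ is $A^T$.
\end{theorem}

\begin{proof}
Take $\psi=u(R^2)He^{-R^2/2}$ and $\chi=v(R^2)H'e^{-R^2/2}$, with polynomials $u,v$ and with $H\in\cH_k$, $H'\in\cH_{k'}$. Lemma \ref{parts}(ii) gives
\[
I\big(R^{2s}H\,\ol{TH'}\big)=\left(\tfrac{k+k'+M}2\right)_sI\big(H\,\ol{TH'}\big).
\]
For $k\ne k'$ this is zero by corollary \ref{cor}, so $\langle\psi|\chi\rangle_2=0$. For $k=k'$, Euler's integral for the Gamma function turns it into
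\begin{equation}
\label{split}
\langle\psi|\chi\rangle_2=\frac12\int_0^\infty u(t)\ol{v(t)}\,t^{\frac M2+k-1}e^{-t}\,dt\;\int_{SS}H\,\ol{TH'} .
\end{equation}
Now \eqref{norms} follows from the Laguerre orthogonality \eqref{lagorth}. The form thus has a positive diagonal Gram matrix in a basis, so it is an inner product.

The symmetry of $R^2$ is visible in \eqref{split}. By \eqref{gauge}, $\frac12(R^2-\nabla^2)$ acts on the polynomial factor as $N+\frac M2$, where $N=\mE-\frac12\nabla^2$. By \eqref{comm}, with $t=R^2$,
\[
N\big(u(t)H\big)=\Big(ku-2\big[tu''+(k+\tfrac M2-t)u'\big]\Big)H .
\]
For $u=L_j^{M/2+k-1}$ this equals $(2j+k)uH$ by \eqref{lagode}. So $R^2-\nabla^2$ is real and diagonal in an orthogonal basis, and hence symmetric. Therefore $\nabla^2$ is symmetric and $2\mE+M=\frac12[\nabla^2,R^2]$ is skew-symmetric.

Finally, $A$ and $A^T$ commute with $R^2$, $\nabla_b^2$ and $\nabla_f^2$, so they preserve $\cB_k$ and commute with $\Pi$. They are adjoint for the Fischer product, which in each bidegree is a multiple of the standard product on $S^p\mC^m\otimes\bigwedge^q\mC^{2n}$. By theorem \ref{sphere} and \eqref{split} they are adjoint for $\langle\cdot|\cdot\rangle_2$.
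\end{proof}

In particular $-\frac12\nabla^2+V(R^2)$ is symmetric for every real polynomial $V$. This settles \textbf{P1} and \textbf{P2}.

\begin{remark}
\label{const}
The explicit basis of $\cH_k$ in \cite{CDS} was not needed, but it can be recovered with its norms. By \eqref{adj}, $\ker\nabla_f^2$ is the orthogonal complement of $\theta^2\Lambda_{2n}$ in $\Lambda_{2n}$. So $\cB_k$ is spanned by the $\theta^{2i}Y$ with $Y\in\cH_p^b\otimes\cH_q^f$ and $k=2i+p+q$. Put $\nu=n-q$. The fermionic case of \eqref{comm} and formula \eqref{adj} give
\begin{gather*}
\nabla_f^2\theta^{2i}Y=-4i(\nu-i+1)\theta^{2i-2}Y,\\
(\theta^{2i}Y,\theta^{2i}Y')=i!\,(\nu-i+1)_i\,(Y,Y').
\end{gather*}
Thus only $0\le i\le\nu$ occurs. Moving the larger power of $\theta^2$ across shows that different triples $(i,p,q)$ are orthogonal in each term of \eqref{sos}.

The polynomial $g=f_{i,p,q}$ of \cite{CDS} has extreme coefficients $g(1,0)=(\nu-i+1)_i$ and $g(0,1)=(\frac m2+p)_i$. In $gY=g(-1,1)\Pi(\theta^{2i}Y)$, only the term $j=i$ of $\Pi$ contributes to $r^{2i}Y$. This gives $g(-1,1)=(k+\frac M2-i-1)_i$, whence
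\begin{align*}
I\big(gY\,\ol{T(gY')}\big)&=g(-1,1)\,(gY,\theta^{2i}Y')\\
&=i!\,\left(k+\tfrac M2-i-1\right)_i\left(\tfrac m2+p\right)_i(\nu-i+1)_i\,(Y,Y').
\end{align*}
This is \cite[Lemma 5.9]{CDS}, where the normalization is $(Y,Y)=\Gamma(\frac m2+p)/(2\pi^{M/2}\nu!)$.
\end{remark}

\subsection{Mehler formula}

For \textbf{P3} we carry two arguments over to the full superspace. In \cite{CDS} the first is used for $m=0$ and the second for $n=0$. Let $\by=(y,\eta)$ be a second set of variables, with the $\eta_j$ anti-commuting with the $\xi_j$, and put
\[
\langle\bx,\by\rangle=\sum_{i=1}^mx_iy_i+\frac12\sum_{j=1}^{2n}\wt{\xi_j}\,\eta_j,\qquad
F_k(\bx,\by)=\sum_l\ol{TH_k^{(l)}}(\bx)\,H_k^{(l)}(\by).
\]

\begin{lemma}[Reproducing kernel]
\label{kernel}
One has
\[
F_k(\bx,\by)=\frac{2^k\,\Gamma(k+\frac M2)}{2\pi^{M/2}}\sum_{0\le j\le k/2}\frac{(-1)^jc_{j,k}}{(k-2j)!}\,R_\bx^{2j}R_\by^{2j}\langle\bx,\by\rangle^{k-2j}.
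\]
\end{lemma}

\begin{proof}
Expanding $e^{2\langle\bx,\by\rangle}=\prod_ie^{2x_iy_i}\prod_j(1+\wt{\xi_j}\eta_j)$ gives
\[
\frac{2^k}{k!}\langle\bx,\by\rangle^k=\sum_Q\wt Q(\bx)Q(\by),
\]
where $Q$ runs over the Fischer-normalized monomials of degree $k$. By corollary \ref{cor}, the coefficient of $\ol{TH_k^{(l)}}$ in $\Pi\wt Q$ is $\int_{SS}H_k^{(l)}\,\Pi\wt Q=\kappa\,(H_k^{(l)},Q)$, with $\kappa=2\pi^{M/2}/\Gamma(k+\frac M2)$. Summing over $Q$ yields $\frac{2^k}{k!}\Pi_\bx\langle\bx,\by\rangle^k=\kappa F_k$. It remains to insert $\nabla_\bx^2\langle\bx,\by\rangle^s=s(s-1)R_\by^2\langle\bx,\by\rangle^{s-2}$.
\end{proof}

For $M\ne2$, comparison with \eqref{gegen} gives the form found in \cite{DS1,CDS}:
\[
F_k(\bx,\by)=\frac{2k+M-2}{M-2}\,\frac{\Gamma(M/2)}{2\pi^{M/2}}\,(R_\bx^2R_\by^2)^{k/2}\,C_k^{\frac M2-1}\left(\frac{\langle\bx,\by\rangle}{(R_\bx^2R_\by^2)^{1/2}}\right).
\]

\begin{theorem}
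\label{mehler}
For $M>0$, $x,y\in\mR^m$ and $|w|<1$ one has
\begin{multline*}
\sum_{d=0}^\infty w^d\sum_{2j+k=d}\frac{2\,j!}{\Gamma(j+k+\frac M2)}L_j^{\frac M2+k-1}(R_\bx^2)\,L_j^{\frac M2+k-1}(R_\by^2)\,F_k(\bx,\by)\\
=\big(\pi(1-w^2)\big)^{-M/2}\exp\frac{2w\langle\bx,\by\rangle-w^2(R_\bx^2+R_\by^2)}{1-w^2},
\end{multline*}
and the series in $d$ converges absolutely in the Grassmann algebra on $\xi,\eta$.
\end{theorem}

\begin{proof}
Let $V_d\subset\cP$ be the eigenspace of $N=\mE-\frac12\nabla^2$ for the eigenvalue $d$. By theorem \ref{main} and its proof, the $L_j^{M/2+k-1}(R^2)H_k^{(l)}$ with $2j+k=d$ form a basis of $V_d$, and the bilinear form $I(PQ)$ is non-degenerate on $V_d$. Any basis $\{P_\mu\}$ of $V_d$ therefore has a dual basis, with $I(P_\mu P_{\mu'}^\vee)=\delta_{\mu\mu'}$, and $K_d=\sum_\mu P_\mu^\vee(\bx)P_\mu(\by)$ does not depend on the basis. By \eqref{norms}, the inner sum in the theorem is $\pi^{-M/2}K_d$.

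Now $\cP$ is the graded tensor product of $m$ factors with $(m,n)=(1,0)$ and $n$ factors with $(m,n)=(0,1)$. The operator $N$ is additive over the factors and $I$ is multiplicative. So we may use a basis of products of eigenvectors, whose dual basis consists of the products of the duals in reverse order. Each $P^\vee(\bx)P(\by)$ is even, so $\sum_dw^dK_d$ is the Cauchy product of the corresponding series of the factors.

A bosonic factor contributes the classical series \eqref{classical}. In a fermionic factor the eigenvectors $1,\xi_1,\xi_2,1+\theta^2$ have eigenvalues $0,1,1,2$ and duals $1,\wt{\xi_1},\wt{\xi_2},-(1+\theta^2)$. With $s=\frac12(\wt{\xi_1}\eta_1+\wt{\xi_2}\eta_2)$, its contribution is
\[
1+2ws-w^2(1+\theta_\bx^2)(1+\theta_\by^2)=(1-w^2)\exp\frac{2ws-w^2(\theta_\bx^2+\theta_\by^2)}{1-w^2},
\]
because $s^2=-\frac12\theta_\bx^2\theta_\by^2$ and $s\theta_\bx^2=s\theta_\by^2=\theta_\bx^4=\theta_\by^4=0$. Multiplying the $m+n$ contributions proves the theorem.
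\end{proof}

\begin{remark}
For $w=e^{i\alpha}\ne\pm1$ the right-hand side is continuous, so the formula holds there as an Abel sum. This is how \cite[Theorem 5.19]{CDS}, which asserts pointwise convergence for $|w|=1$ and $M>1$, has to be read. Indeed, at $x=y=0$ the scalar part of the series is $\pi^{-M/2}\sum_j\frac{(M/2)_j}{j!}w^{2j}$. Its terms do not tend to zero when $|w|=1$ and $M\ge2$.
\end{remark}

\section{Conclusions and summary}
\label{concl}

We have obtained the inner product of \cite{CDS}, with the same map $T$, the same norms and the same range $M>0$, from the identity \eqref{sos}. Table \ref{table} compares the two proofs. Both use the decomposition of lemma \ref{proj} and integration by parts. The finer decomposition of $\cH_k$ and the norms of its pieces are inputs of the earlier proof, whereas here they come out afterwards (remark \ref{const}).

\begin{table}[ht]
\caption{The two proofs of positivity}
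\label{table}
\begin{center}
\small
\begin{tabular}{p{2.3cm}||p{4.9cm}|p{3.9cm}}
Step&Proof in \cite{CDS}&Present proof\\ \hline\hline
Model of $\cH_k$&pieces under $SO(m)\times Sp(2n)$, from \cite{DES}&$\Pi\,\cB_k$, by counting dimensions\\ \hline
The map $T$&defined piece by piece&$\Pi P\mapsto\Pi\wt P$\\ \hline
Cross terms&orthogonality theorem of \cite{DES}&do not arise\\ \hline
Integration&supersphere formula of \cite{CDS1}&by parts (lemma \ref{hecke})\\ \hline
Sign&closed norm formula, from two binomial identities&sum of squares (lemma \ref{key})
\end{tabular}
\end{center}
\end{table}

\section{Appendix}

The following one-variable facts can be found in \cite[Chapters IV and V]{Sz} and, for \eqref{classical}, in \cite{W}. For $\alpha>-1$ the Laguerre polynomial $u=L_j^\alpha$ has degree $j$ and satisfies
\begin{gather}
\label{lagode}
tu''+(\alpha+1-t)u'+ju=0,\\
\label{lagorth}
\int_0^\infty L_j^\alpha(t)L_{j'}^\alpha(t)\,t^\alpha e^{-t}\,dt=\frac{\Gamma(j+\alpha+1)}{j!}\,\delta_{jj'},
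\end{gather}
and $L_j^\alpha(0)=(\alpha+1)_j/j!$.

The remaining facts serve only for the Mehler formula. The Hermite polynomials $h_k$ satisfy $th_k'-\frac12h_k''=kh_k$ and $\int_\mR h_kh_l\,e^{-t^2}dt=\sqrt\pi\,2^kk!\,\delta_{kl}$. For $x,y\in\mR$ and $|w|<1$ one has, with absolute convergence,
\begin{equation}
\label{classical}
\sum_{k=0}^\infty\frac{w^k}{2^kk!}h_k(x)h_k(y)=(1-w^2)^{-1/2}\exp\frac{2wxy-w^2(x^2+y^2)}{1-w^2}.
\end{equation}
The Gegenbauer polynomials are
\begin{equation}
\label{gegen}
C_k^\lambda(t)=\sum_{0\le j\le k/2}\frac{(-1)^j(\lambda)_{k-j}}{j!\,(k-2j)!}(2t)^{k-2j}.
\end{equation}

\end{document}
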